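\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\def\ricc{{\mathrm {Ric}}}
\def\eps{\varepsilon}

\title[A short proof of uniqueness of critical metrics]{A short proof of the uniqueness of critical metrics for a quadratic curvature functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that, in dimension $n\geq5$, a complete critical metric of $\mathfrak{S}^2=\int R_g^2\,dV_g$ with finite energy is scalar flat. The result is due to Catino, Mastrolia and Monticelli for $n\geq10$ and to Zhang for $5\leq n\leq9$. We apply one elementary Liouville lemma for the ordinary Laplacian, first to $R_g$ and then to $R_g+|\nabla\sqrt{-R_g}|$, and conclude with an integration by parts.
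\end{abstract}

\maketitle

\begin{center}
\noindent{\it Key Words: quadratic functionals, critical metrics, Liouville theorems}

\medskip

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}
\end{center}

\section{Introduction}

The subject of this note is the quadratic curvature functional
$$
\mathfrak{S}^2=\int R_g^2\,dV_g .
$$
Here $g$ is a Riemannian metric on a smooth connected manifold $M^n$ without boundary, and $\ricc_g$, $R_g$ and $dV_g$ stand for its Ricci tensor, scalar curvature and volume measure. The metric is \emph{critical} if it is stationary under compactly supported variations, and it has \emph{finite energy} if $R_g\in L^2(M^n)$. Scalar flat metrics minimize $\mathfrak{S}^2$, and one would like to know when they are its only complete critical points.

Catino \cite{Cat} studied this question under a sign assumption on $R_g$. For $n\geq5$, Catino, Mastrolia and Monticelli \cite{CMM1} showed that a complete critical metric with finite energy is scalar flat if $R_g$ is bounded from below. In \cite{CMM2} they removed the lower bound for $n\geq10$ and conjectured that it can be removed for all $n\geq5$. Zhang \cite{Zhang} proved the conjecture in the remaining dimensions. A proof covering all $n\geq5$ at once was then given in \cite{CMM3}, together with complete critical metrics of infinite energy.

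Critical metrics are the solutions of the following system, in which the second equation is obtained by tracing the first (see \cite[Proposition 4.66]{Besse}):
\begin{align}
R_g\,\ricc_g-\nabla^2R_g&=a\,R_g^2\,g, & a&:=\frac{3}{4(n-1)},\label{eq}\\
\Delta R_g&=b\,R_g^2, & b&:=\frac{n-4}{4(n-1)}.\label{eq1}
\end{align}
Our purpose is to give a simpler proof of the main theorem of \cite{CMM2}. The argument needs only $b>0$, so it includes the dimensions treated in \cite{Zhang}.

\begin{teo}\label{teo}
If $n\geq5$, every complete critical metric $g$ of $\mathfrak{S}^2$ on $M^n$ with $R_g\in L^2(M^n)$ is scalar flat. In particular, it is a global minimum of $\mathfrak{S}^2$.
\end{teo}

For $n\geq10$, the proof in \cite{CMM2} also works when $R_g\in L^q(M^n)$ with $1<q<\frac{7n-10}{2(n-4)}$. One more application of our lemma recovers this range, as well as the endpoint obtained in \cite{CMM3}.

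\begin{teo}\label{teoq}
The conclusion of Theorem \ref{teo} still holds if the finite energy assumption is replaced by $R_g\in L^q(M^n)$ for some
$$
1<q\leq q^*:=\min\left\{\frac n2,\ \frac{7n-10}{2(n-4)}\right\}.
$$
\end{teo}

The minimum is the second number exactly when $n\geq10$. Neither statement is new: both are contained in \cite[Theorem 1.3]{CMM3}, which also allows $0<q\leq1$.

The earlier proofs follow a scheme introduced in \cite{CMM1}, and so does ours. One reduces to the case $u:=-R_g>0$, proves a gradient estimate $|\nabla u|^2\leq Cu^3$, and integrates \eqref{eq1} against a cutoff function. The difficulty lies in the gradient estimate. In \cite{CMM2} and \cite{Zhang} it comes from a conformal change to a quasi-Einstein metric, whose completeness has to be proved by a second variation argument. One then uses, respectively, lower bounds for the scalar curvature of such metrics or the weighted Laplacian comparison theorem. The closest work to ours is \cite{CMM3}, where integral estimates in the original metric replace these tools. As outlined in the introduction of that paper, a weighted Bochner argument for the measure $u^q\,dV_g$ bounds $|\nabla u^{-1/2}|^2$, and a second cutoff test gives the dimensional constant.

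Our simplification is to apply the Bochner formula to $\sqrt u$. For this power of $u$, the Hessian term coming from the Ricci tensor cancels the one coming from the traced equation. It follows at once that
\begin{equation}\label{key}
|R_g|\,\Delta Z\geq Z^3\quad\text{on }\{Z>0\},\qquad\text{where}\quad Z=R_g+\bigl|\nabla\sqrt{-R_g}\bigr| .
\end{equation}
This inequality has no drift term and no parameter to be chosen, so no weighted Laplacian is needed. Moreover, by \eqref{eq1}, the function $Z=R_g$ satisfies the same inequality up to the factor $b$. Thus the sign of $R_g$ and the gradient estimate become two cases of one lemma, which says that such a function $Z$ is nonpositive. Apart from the Bochner formula, we use only the strong maximum principle, integration by parts and H\"older's inequality.

Section \ref{s-lemma} contains the lemma and its first application, and Section \ref{s-grad} the gradient estimate. Theorem \ref{teo} is proved in Section \ref{s-proof}. Section \ref{s-q}, which is not needed for Theorem \ref{teo}, contains the proof of Theorem \ref{teoq}.

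\section{A Liouville lemma}\label{s-lemma}

In what follows $(M^n,g)$ is complete, and we omit the subscript $g$ and the measure $dV_g$. Fix $O\in M$ and, for $s>0$, let $B_s$ be the geodesic ball of radius $s$ about $O$. The cutoff function
$$
\eta=\min\bigl\{1,\ (2-d(O,\cdot)/s)_+\bigr\}
$$
is Lipschitz and has compact support. It equals $1$ on $B_s$, vanishes outside $B_{2s}$ and satisfies $|\nabla\eta|\leq1/s$.

The next lemma is a Keller--Osserman type statement with a standard test function proof; compare \cite{Brezis1} in Euclidean space and \cite[Section 3]{PRS} on manifolds. For Theorem \ref{teo} only $q=2$ is needed.

\begin{lemma}\label{lemma}
Let $\rho\geq0$ be a continuous function in $L^q(M)$, with $1<q<\infty$. Let $Z$ be continuous on $M$ and smooth on $\{Z>0\}$, and suppose that
$$
\rho\,\Delta Z\geq Z^3\qquad\text{on }\{Z>0\}.
$$
Then $Z\leq0$ on $M$.
\end{lemma}

\begin{proof}
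Fix $\eps>0$ and let $f=(Z-\eps)_+$. On $\{Z>0\}$ we have $\rho>0$ and $f^3/\rho\leq\Delta Z$. Multiply this inequality by $f^{2q-1}\eta^{2q+2}$, which is Lipschitz with compact support in $\{Z>0\}$, and integrate by parts:
$$
I:=\int_{\{Z>0\}}\frac{(f\eta)^{2q+2}}{\rho}
\leq-(2q-1)\int_M f^{2q-2}\eta^{2q+2}|\nabla f|^2-2(q+1)\int_M f^{2q-1}\eta^{2q+1}\langle\nabla f,\nabla\eta\rangle .
$$
Completing the square and using H\"older's inequality, we find, with $C=\frac{(q+1)^2}{2q-1}$,
$$
I\leq C\int_M(f\eta)^{2q}|\nabla\eta|^2\leq\frac{C}{s^2}\,I^{\frac{q}{q+1}}\left(\int_M\rho^q\right)^{\frac1{q+1}} .
$$
Since $I$ is finite, $I\leq(C/s^2)^{q+1}\int_M\rho^q$. Letting $s\to\infty$ gives $f\equiv0$, and $\eps$ is arbitrary.
\end{proof}

As a first application we recover the sign alternative of \cite[Section 5]{CMM1}.

\begin{cor}\label{c-sign}
Let $g$ be a complete critical metric of $\mathfrak{S}^2$ on $M^n$, $n\geq5$, with $R\in L^q(M)$ for some $1<q<\infty$. Then $R\equiv0$, or $R<0$ everywhere.
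\end{cor}

\begin{proof}
By \eqref{eq1}, Lemma \ref{lemma} applies to $Z=R$ and $\rho=|R|/b$, so $R\leq0$. Since $\Delta R\geq0$, the strong maximum principle gives the alternative.
\end{proof}

\section{The gradient estimate}\label{s-grad}

Suppose that $g$ is critical and $R<0$, and set
$$
u=-R,\qquad v=\sqrt u,\qquad G=|\nabla v| .
$$
Since $\nabla^2u=2v\nabla^2v+2\,dv\otimes dv$, equations \eqref{eq} and \eqref{eq1} become
\begin{equation}\label{eqv}
\ricc=\frac2v\,\nabla^2v+\frac2u\,dv\otimes dv-a\,u\,g,\qquad\quad \Delta v=-\frac{G^2}{v}-\frac b2\,v^3 .
\end{equation}

\begin{prop}\label{p-grad}
Let $g$ be a complete critical metric of $\mathfrak{S}^2$ on $M^n$, $n\geq5$, with $R<0$ and $R\in L^q(M)$ for some $1<q<\infty$. Then $G\leq u$. Consequently
\begin{equation}\label{grad}
|\nabla u|\leq2u^{3/2}\qquad\text{and}\qquad u^{-1/2}\leq u(O)^{-1/2}+d(O,\cdot)\qquad\text{on }M .
\end{equation}
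\end{prop}

\begin{proof}
From \eqref{eqv},
\begin{align*}
\ricc(\nabla v,\nabla v)&=\phantom{-}\frac2v\,\nabla^2v(\nabla v,\nabla v)+\frac{2G^4}{u}-a\,uG^2,\\
\langle\nabla\Delta v,\nabla v\rangle&=-\frac2v\,\nabla^2v(\nabla v,\nabla v)+\frac{G^4}{u}-\frac{3b}{2}\,uG^2 .
\end{align*}
The Hessian terms cancel in the sum. Hence, where $G>0$, the Bochner formula reads
\begin{equation}\label{bochner}
G\,\Delta G=|\nabla^2v|^2-|\nabla G|^2+\frac{3G^4}{u}-c\,uG^2,\qquad c:=a+\frac{3b}{2}=\frac{3(n-2)}{8(n-1)}<1 .
\end{equation}
Let $Z=G-u$. On $\{Z>0\}$ we have $G>u>0$, so $Z$ is smooth there. Using $|\nabla G|\leq|\nabla^2v|$ and $\Delta u\leq0$, we obtain on this set
$$
u\,\Delta Z\geq u\,\Delta G\geq3G^3-u^2G\geq G^3\geq Z^3 ,
$$
which is \eqref{key}. Lemma \ref{lemma} with $\rho=u$ gives $G\leq u$. Finally, \eqref{grad} follows because $|\nabla u|=2vG$ and $|\nabla u^{-1/2}|=G/u$.
\end{proof}

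\begin{rem}
The same computation shows that $X=\nabla\sqrt u$ solves the Ginzburg--Landau type equation $\Delta X=(3|X|^2/u-cu)X$, where $\Delta$ is the rough Laplacian. Proposition \ref{p-grad} is the analogue of the bound $|X|\leq1$ for entire solutions of $\Delta X=(|X|^2-1)X$. The idea of combining Kato's inequality with a Keller--Osserman argument is known from that setting, see \cite{Brezis2}. Here the superharmonic function $u$ takes the place of the constant $1$.
\end{rem}

\section{Proof of Theorem \ref{teo}}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{teo}]
Suppose that $R\not\equiv0$. Then $u=-R>0$ by Corollary \ref{c-sign}, and $-\Delta u=bu^2$. As in \cite{CMM1}, we integrate this equation against $\eta$. The two inequalities in \eqref{grad} give
$$
b\int_{B_s}u^2\leq\int_M\langle\nabla u,\nabla\eta\rangle\leq\frac2s\int_{B_{2s}\setminus B_s}u^{3/2}\leq\frac{2\bigl(u(O)^{-1/2}+2s\bigr)}{s}\int_{M\setminus B_s}u^2 .
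$$
Since $u\in L^2(M)$, the right-hand side tends to $0$ as $s\to\infty$. Thus $\int_Mu^2=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{teoq}}\label{s-q}

To reach the exponent $q^*$ we need a better constant in the bound for
$$
t:=G/u=|\nabla u^{-1/2}| .
$$
The constant below was found in \cite{CMM2} for $n\geq10$ and in \cite{Zhang} for $5\leq n\leq9$. As in \cite{CMM3}, we deduce it from a rough bound; for us this is a third application of Lemma \ref{lemma}.

\begin{prop}\label{p-sharp}
Under the assumptions of Proposition \ref{p-grad},
$$
t^2\leq\frac{b}{4(q^*-2)}=\max\left\{\frac1{8(n-1)},\ \frac{(n-4)^2}{24(n-1)(n+2)}\right\}\qquad\text{on }M.
$$
\end{prop}

\begin{proof}
At a point where $G>0$, take an orthonormal frame with $e_1=\nabla v/G$, and denote covariant derivatives by subscripts. Since $G_j=v_{1j}$,
$$
|\nabla^2v|^2-|\nabla G|^2\geq\sum_{j\geq2}v_{jj}^2\geq\frac{(G_1-\Delta v)^2}{n-1}.
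$$
Put $y=t_1/v$. From $G=tu$ and \eqref{eqv} we get $G_1=(2t^2+y)v^3$ and $\Delta v=-(t^2+b/2)v^3$. Therefore \eqref{bochner} gives
\begin{equation}\label{refined}
\frac{\Delta G}{u^2}\geq\frac{(3t^2+b/2+y)^2}{(n-1)t}+3t^3-ct .
\end{equation}
For $\mu>0$ let $\tau=t-\mu$ and $Z=u\,\tau_+^2$. On $\{Z>0\}$, the product rule applied to $u\tau^2$ and to $G=tu$ yields
$$
\Delta Z=2\tau\,\Delta G+(\tau^2-2\tau t)\,\Delta u+2u|\nabla t|^2 .
$$
Now use \eqref{refined}, $\Delta u=-bu^2$, $|\nabla t|^2\geq uy^2$, and the inequality $\frac{(A+y)^2}{\sigma}+\frac{y^2}{\tau}\geq\frac{A^2}{\sigma+\tau}$, valid for $\sigma,\tau>0$. The result is
\begin{equation}\label{Phi}
\frac{\Delta Z}{2\tau u^2}\geq\Phi(t,\tau):=\frac{(3t^2+b/2)^2}{(n-1)t+\tau}+3t^3-(c-b)t-\frac b2\,\tau .
\end{equation}
Since $c-b=\frac{n+2}{8(n-1)}$, expanding both sides shows that
$$
t\,\Phi(t,0)=\frac{3(n+2)}{n-1}\left(t^2-\frac1{8(n-1)}\right)\left(t^2-\frac{(n-4)^2}{24(n-1)(n+2)}\right).
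$$

By Proposition \ref{p-grad}, $T:=\sup_Mt\leq1$. If the statement fails, then $\Phi(T,0)>0$. By continuity we can choose $\mu\in(0,T)$ so close to $T$ that $\Phi(t,\tau)\geq\delta$ on $\{Z>0\}=\{\mu<t\leq T\}$, for some $\delta>0$. On this set $0<\tau<1$, so \eqref{Phi} gives
$$
u\,\Delta Z\geq2\delta\,\tau u^3\geq2\delta Z^3 .
$$
Lemma \ref{lemma} with $\rho=u/(2\delta)$ yields $t\leq\mu$ on $M$, which contradicts $\mu<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoq}]
Suppose that $R\not\equiv0$, so that $u=-R>0$ by Corollary \ref{c-sign}. Since $|\nabla u|^2=4t^2u^3$,
$$
-\operatorname{div}(u^{q-2}\nabla u)=\theta\,u^q,\qquad\text{where}\quad\theta:=b-4(q-2)t^2 ,
$$
and $\theta\geq0$ by Proposition \ref{p-sharp}. Integrating against $\eta$ and using \eqref{grad}, we get
$$
\int_{B_s}\theta\,u^q\leq\frac2s\int_{B_{2s}\setminus B_s}u^{q-1/2}\leq\frac{2\bigl(u(O)^{-1/2}+2s\bigr)}{s}\int_{M\setminus B_s}u^q\longrightarrow0\qquad\text{as }s\to\infty .
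$$
Hence $\theta\equiv0$, which forces $t=|\nabla u^{-1/2}|$ to be a positive constant. We exclude this as in \cite{CMM3}. The vector field $-\nabla u^{-1/2}$ is bounded, so its integral curves exist for all time. Along them $u^{-1/2}$ decreases at the constant rate $t^2$, which is impossible for a positive function.
\end{proof}

\begin{rem}
The examples in \cite{CMM3} show that $q^*$ cannot be increased when $n=6$ or $n\geq10$.
\end{rem}

\end{document}
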